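\documentclass[final]{aipproc}
\usepackage{amsmath,amssymb,amsfonts}
\layoutstyle{6x9}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\proofof}[1]{\medskip\noindent\emph{#1.}\ }
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{Tailoring Observables\\ for Several States at Once}
\author{Claude}
\date{Autonomous unpublished manuscript}

{address={}}

\begin{abstract}
Observables can be tailored so that any one pure state is unentangled. This article determines how many states can be unentangled together. If the largest subsystem has dimension $n$, then any $n+2$ pure states become product states for some choice of observables, while an explicit set of $n+3$ states never does. The only exception is $\C^2\otimes\C^n$, where both numbers are known to be smaller by one. This settles the minimal size of an absolutely entangled set for every factorization. For mixed states, two can already resist all tailoring. Finally, outside a few low-dimensional families, $mn$ typical product states single out the subsystems of $\C^m\otimes\C^n$ uniquely, and fewer states never do.
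\end{abstract}

\maketitle

Whether a hydrogen atom is entangled depends on how it is divided. A bound state correlates the proton with the electron, yet it may factor into a center-of-mass part and an internal part. From examples of this kind, Harshman~\cite{harshman12} proposed that the physically meaningful subalgebras of observables are those that minimize the entanglement of typical states. He also asked how far the freedom to choose observables extends beyond a single pure state.

One state cannot select anything, because observables can always be tailored to remove its entanglement~\cite{ranade}. The proposal acquires content only when the same observables must serve several states. This raises two counting questions. How many states can always be disentangled together? And how many are needed before the disentangling observables are unique?

This article answers the first question for pure states in every finite dimension and for any number of subsystems. It then shows that mixed states behave very differently, and answers the second question for two subsystems in all but a few low-dimensional families. The next section reviews earlier work and states the main theorem, whose two halves are proved in the sections after it. The last section returns to the two-body system.

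\section{Tensor Product Structures and Sets of States}

Fix a factorization $d=k_1\cdots k_r$ with $r\geq2$ and all $k_i\geq2$, and let $n=\max_i k_i$. Commuting matrix subalgebras of these sizes that generate all observables on $\C^d$ induce a tensor product structure (TPS)~\cite{zanardi}. Any two such TPSs are related by a global unitary. Following Cai et al.~\cite{cai}, a set of states is \emph{absolutely entangled} if no unitary makes all of them fully separable. Pure states will be represented by nonzero vectors, not necessarily normalized.

The Tailored Observables Theorem~\cite{ranade} implies that one pure state is never absolutely entangled, and the same holds for one mixed state~\cite{thirring}. Lovitz~\cite{lovitz}, Cai et al.~\cite{cai} and Yu et al.~\cite{yu} extended this to any $n+1$ pure states. In the other direction, they constructed absolutely entangled sets with $2n+1$ elements~\cite{lovitz} and with $\sum_i k_i-r+2$ elements~\cite{cai,yu}. Further examples are in~\cite{li}. These bounds meet only for $\C^2\otimes\C^n$. The remaining cases are posed as open problems in~\cite{cai,yu}, and a recent account~\cite{patra} records the same gap. The following theorem closes it.

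\begin{theorem}[Simultaneous Tailoring]\label{main}
The smallest absolutely entangled set of pure states has $n+2$ elements if $d=2n$, and $n+3$ elements for every other factorization.
\end{theorem}

The case $d=2n$ is the known one~\cite{cai}. In all other cases the old lower bound $n+2$ is not attained, and the answer does not depend on the smaller subsystems. For example, any four states can be made product states of three or more qubits, but five states can be absolutely entangled however many qubits there are. Absolute entanglement is an open condition, because the unitary group is compact. Theorem~\ref{main} therefore also says exactly when a random set has positive probability of being absolutely entangled, which was asked in~\cite{yu}.

We use the Gram matrix formulation of~\cite{lovitz}. Two lists of vectors in $\C^d$ are unitarily related exactly when they have the same Gram matrix $G_{ij}=\ip{\psi_i}{\psi_j}$. Hence the $\psi_i$ can be made product states if and only if
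\begin{equation}\label{gram}
G=A^{(1)}\circ\cdots\circ A^{(r)},\qquad A^{(i)}\geq0,\qquad \mathrm{rank}\,A^{(i)}\leq k_i ,
\end{equation}
where $\circ$ is the entrywise product. This property is unaffected by rescaling the vectors. For unit vectors the factors can be given unit diagonals, so by compactness the property also survives limits.

In this language, Theorem~\ref{main} says that every correlation matrix of size $n+2$ is an entrywise product of correlation matrices of rank at most $n$, and that size $n+3$ is too large. The case of size four and rank two was left open in~\cite{lovitz}.

\section{A Small Set That Resists Tailoring}

As in the example of Cai et al.~\cite{cai}, we cluster the states around one vector. Their states are linearly independent, whereas ours obey two linear relations that a product structure cannot accommodate.

Let $e_0,\ldots,e_n$ be orthonormal, let $\zeta=e^{2\pi i/(n+2)}$, and consider the $n+3$ vectors
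\begin{equation}\label{set}
e_0,\qquad e_0+\frac1n\,v_l,\qquad\mbox{where}\quad v_l=\sum_{j=1}^n\zeta^{jl}e_j,\quad l=0,\ldots,n+1 .
\end{equation}

\begin{lemma}\label{rigid}
Suppose an isometry $T$ maps all the vectors (\ref{set}) to product vectors in $\mathcal{H}_A\otimes\mathcal{H}_B$, where $\dim\mathcal{H}_A\leq n$. Then all the images have the same first factor.
\end{lemma}

\proofof{Proof}
Write $Te_0=\alpha\otimes\beta$ with unit vectors $\alpha,\beta$. On $E=\mathrm{span}\{e_1,\ldots,e_n\}$ we have
\[
Tv=Xv\otimes\beta+\alpha\otimes Yv+Zv ,
\]
where $X$, $Y$ and $Z$ are linear maps into $\alpha^\perp$, $\beta^\perp$ and $\alpha^\perp\otimes\beta^\perp$. The three terms are orthogonal. The vector $T(e_0+v_l/n)$ is a product exactly when
\begin{equation}\label{prod}
Zv_l=\frac1n\,Xv_l\otimes Yv_l .
\end{equation}
Since $\|Xv_l\|^2+\|Yv_l\|^2\leq\|v_l\|^2=n$, this gives $\|Zv_l\|\leq1/2$. Also $\sum_l v_lv_l^\dag=(n+2)\mathbb{I}_E$, so $\mathrm{Tr}\,Z^\dag Z\leq1/4$. As $T$ is an isometry, it follows that
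\begin{equation}\label{kernels}
\ker X\cap\ker Y=0 .
\end{equation}

For $t=n+1$ and $t=n+2$ we have $\sum_l\zeta^{-tl}v_l=0$. Taking these two combinations of (\ref{prod}) gives
\begin{equation}\label{two}
\sum_{j+k=n+1}Xe_j\otimes Ye_k=0,\qquad \sum_{j+k=n+2}Xe_j\otimes Ye_k=0 .
\end{equation}
For a linear functional $\lambda$ on $\mathcal{H}_B$, put $w_\lambda=\sum_k\lambda(Ye_k)\,e_{n+1-k}$. Let $S$ be the shift $Se_j=e_{j+1}$, $Se_n=0$. Then (\ref{two}) says that $Xw_\lambda=0$ and $XSw_\lambda=0$.

The vectors $w_\lambda$ form a space of dimension $\mathrm{rank}\,Y=n-\dim\ker Y$. By (\ref{kernels}) this is at least $\dim\ker X$, so they fill $\ker X$. Hence $\ker X$ is invariant under $S$, and it is either zero or contains $e_n$. By symmetry the same is true of $\ker Y$.

Now $\dim\alpha^\perp<n$, so $\ker X$ is nonzero and contains $e_n$. By (\ref{kernels}), $\ker Y$ must be zero. The $w_\lambda$ then fill $E$, so $X=0$, and (\ref{prod}) gives $Z=0$.
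\done

Suppose a unitary made the vectors (\ref{set}) fully product. Apply Lemma~\ref{rigid} with each subsystem in turn as $\mathcal{H}_A$. Every factor is then the same for all the states, so the states coincide, which is false. This proves that $n+3$ states can be absolutely entangled for every factorization.

\section{Extracting a Virtual Qubit}

The other half of Theorem~\ref{main} rests on the following result.

\begin{theorem}[Qubit Extraction]\label{qubit}
For $N\geq3$, any $N$ linearly dependent pure states can be mapped isometrically to product states of $\C^2\otimes\C^{N-2}$.
\end{theorem}

For $N=4$, an optimization reported as heuristic evidence in~\cite{yu} suggested otherwise, so we include an independent check of that case.\footnote{The quadratic forms vanishing on four vectors in $\C^3$ contain a pencil, parametrized by $\C P^1$. If the largest singular value were simple throughout the pencil, its singular vector would define a line bundle whose square has degree $\pm1$, which is impossible. So some member is, in orthonormal coordinates, proportional to $xy-\gamma w^2$ with $|\gamma|\leq1/2$. Choose $p,q$ with $pq=\gamma$ and $|p|^2+|q|^2=1$. The isometry $(x,y,w)\mapsto x|00\rangle+pw|01\rangle+qw|10\rangle+y|11\rangle$ makes all four vectors product.}

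The proof finds the qubit states at a critical point of a logarithmic potential. The link between such critical points and entrywise products of matrices of complementary ranks is known from maximum likelihood duality~\cite{hrs,draisma}. That theory is algebraic, and here we also need both factors to be positive. We obtain positivity by locating a critical point with at most one unstable direction. The argument adapts the mountain-pass principle~\cite{hofer} to a closed one-form, in the manner of Novikov theory~\cite{farber}.

Since (\ref{gram}) survives limits, we may assume that the vectors obey exactly one linear relation and that none of its coefficients vanishes. After rescaling, $G\geq0$ has kernel $\C\one$, where $\one=(1,\ldots,1)^T$. By a further perturbation within this class we may assume that
\begin{equation}\label{generic}
\mathrm{Re}\sum_{i\in I,\,j\in J}G_{ij}\neq0\qquad\mbox{for all disjoint nonempty }I,J\subset\{1,\ldots,N\}.
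\end{equation}
Indeed, these finitely many linear functionals are all nonzero at $N\mathbb{I}-\one\one^\dag$.

Let $\mathcal{M}\subset(\C P^1)^N$ be the set of lists of qubit states $a_1,\ldots,a_N$ in which no two are orthogonal. Define
\[
\omega=\sum_{i,j}G_{ij}\,\mathrm{d}\log\ip{a_i}{a_j}.
\]
The row and column sums of $G$ vanish, so $\omega$ does not depend on the representatives $a_i$. It is a real closed one-form on $\mathcal{M}$. It is invariant under simultaneous rotations of the qubits and vanishes along them.

We fix the rotation partly by setting $a_N=(1,0)$. Then $a_j=(1,x_j)$, and we obtain the slice
\[
\mathcal{M}_0=\{x\in\C^N:\ x_N=0,\ 1+\bar x_ix_j\neq0\mbox{ for all }i,j\}.
\]
Locally $\omega=\mathrm{d}F$ with $F=\sum G_{ij}\log(1+\bar x_ix_j)$. Near the origin $F=x^\dag Gx+O(|x|^4)$, so the origin is a nondegenerate local minimum on $\mathcal{M}_0$. The \emph{index} of a zero of $\omega$ is the number of negative eigenvalues of the real Hessian of $F$ there.

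The first lemma keeps the zeros of $\omega$ away from the boundary. Let $\delta=\min_{i\neq j}|\ip{a_i}{a_j}|$ for unit representatives, and give $(\C P^1)^N$ the product of the round metrics.

\begin{lemma}\label{boundary}
There is $c>0$ such that $|\omega|\geq c/\delta$ whenever $\delta$ is small enough. The same holds for the restriction of $\omega$ to $\mathcal{M}_0$.
\end{lemma}

\proofof{Proof}
Otherwise there is a sequence in $\mathcal{M}$ with $\delta\to0$ and $\delta|\omega|\to0$. Pass to a subsequence along which the points converge and each ratio $|\ip{a_i}{a_j}|/\delta$ converges in $[1,\infty]$. After a fixed rotation, $a_j$ is proportional to $(1,x_j)$ with $x_j$ bounded away from $0$ and $\infty$. Let $x_i^*=-1/\bar x_i$ be the antipode of $x_i$, so that
\[
1+\bar x_ix_j=\bar x_i\,(x_j-x_i^*).
\]

Join $i$ to $j$ when the ratio above has a finite limit, and choose a connected component that contains an edge. Adjacent vertices have antipodal limits, so the component is bipartite, with parts $I$ and $J$. The points $x_i^*$ for $i\in I$ and $x_j$ for $j\in J$ all lie within $O(\delta)$ of one of them, say $z$.

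Let $v$ be the tangent vector that dilates this cluster about $z$. It gives $x_j$ the velocity $x_j-z$, gives $x_i^*$ the velocity $x_i^*-z$, and fixes the other points. Then $|v|=O(\delta)$. For $i\in I$ and $j\in J$, the derivative of $\log(1+\bar x_ix_j)$ along $v$ is $1+O(\delta)$, and the term with $i$ and $j$ exchanged is its conjugate. Every other pair is either fixed by $v$ or not joined, and in the latter case contributes $O(\delta/|\ip{a_i}{a_j}|)\to0$. Therefore
\[
\omega(v)\to2\,\mathrm{Re}\sum_{i\in I,\,j\in J}G_{ij}\neq0 ,
\]
contradicting $\delta|\omega|\to0$.

At a point of $\mathcal{M}_0$, any $v$ can be made tangent to $\mathcal{M}_0$ by subtracting an infinitesimal rotation of size $O(|v|)$. This does not change $\omega(v)$, which gives the second statement.
\done

\begin{lemma}\label{pass}
On $\mathcal{M}_0$, the form $\omega$ has a zero $x\neq0$ of index at most one.
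\end{lemma}

\proofof{Proof}
The manifold $\mathcal{M}_0$ is connected, being the complement in $\C^{N-1}$ of a set of real codimension two. It is not simply connected: take $x_1=1$, let $x_2$ circle $-1$, and set the other coordinates to zero, so that the nonvanishing function $1+\bar x_1x_2$ winds once.

Divide the round metric by $\varrho^2$, where $\varrho^{-2}=\sum_{i<j}|\ip{a_i}{a_j}|^{-2}$, so that $\varrho$ is comparable to $\delta$. In the new metric $\log\delta$ is Lipschitz, so $\mathcal{M}_0$ is complete. In this metric $|\omega|$ is bounded, and by Lemma~\ref{boundary} it is bounded away from zero outside a compact set. In particular, the zeros other than the origin form a compact set $K$.

Suppose that every point of $K$ has index at least two. Add $\mathrm{d}(\chi\ell)$ to $\omega$, where $\chi$ is a cutoff equal to one near $K$ and supported in a small neighborhood of $K$, and $\ell$ is a small real linear function. By Sard's theorem we can choose $\ell$ so that the resulting form $\omega'$ has finitely many zeros, all nondegenerate. All of them except the origin still have index at least two.

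The downhill gradient flow of $\omega'$ has bounded speed, so it exists for all time. Lift it to the universal cover $\widetilde{\mathcal{M}}$, where $\omega'=\mathrm{d}f$. Choose a lift $o$ of the origin, normalize $f(o)=0$, and let $W$ be the open basin of attraction of $o$. The closure $\overline W$ is invariant under the flow, and $f\geq0$ on it.

A trajectory starting in $\overline W$ therefore has $\int_0^\infty|\omega'|^2\,\mathrm{d}t<\infty$. Its projection spends a finite total time outside a compact set and moves at bounded speed, so it stays in a compact set. It thus converges to one of the finitely many zeros, and the lifted trajectory converges as well. If the limit is a lift of the origin, then the open basin of that lift meets $W$. In that case the limit is $o$ and the trajectory lies in $W$.

It follows that $\partial W$ lies in the stable manifolds of the countably many remaining zeros. Each has codimension at least two, so the closed set $\partial W$ does not disconnect $\widetilde{\mathcal{M}}$. As $W$ is open and closed in $\widetilde{\mathcal{M}}\setminus\partial W$, we conclude that $\overline W=\widetilde{\mathcal{M}}$. But the origin has another lift, whose basin is open and disjoint from $W$. This is a contradiction.
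\done

The last step uses a standard fact about real symmetric or Hermitian forms. Suppose such a form vanishes identically on a $k$-dimensional subspace $\mathcal{I}$ that meets its kernel only in zero. Then the induced form on $\mathcal{I}^\perp/\mathcal{I}$ has exactly $k$ fewer negative eigenvalues. In particular, the original form has at least $k$ negative eigenvalues, and if it has exactly $k$, it is nonnegative on $\mathcal{I}^\perp$.

\proofof{Proof of Theorem~\ref{qubit}}
Take $x$ from Lemma~\ref{pass}. By rotation invariance, it is a critical point of $F$ in all $N$ variables, and the rotation directions lie in the kernel of the Hessian. Its index in $\C^N$ is therefore still at most one. Define Hermitian matrices
\[
A_{ij}=1+\bar x_ix_j,\qquad B_{ij}=G_{ij}/A_{ij},\qquad C_{ij}=G_{ij}/A_{ij}^2 ,
\]
and let $D=\mathrm{diag}(x)$. Then
\[
G=A\circ B=B+D^\dag BD,\qquad B=C+D^\dag CD .
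\]
The equations $\partial F/\partial\bar x_i=0$ read $Bx=0$, and then $G\one=0$ gives $B\one=0$. The vectors $\one$ and $x$ are independent because $x\neq0$ and $x_N=0$. So $A\geq0$ has rank two and $B$ has rank at most $N-2$. It remains to prove that $B\geq0$.

Put $y=CDx$. The second-order term in the expansion of $F(x+v)$ is
\[
H(v)=v^\dag Cv-\mathrm{Re}\sum_i y_i\bar v_i^2 ,
\]
and $H(v)+H(iv)=2v^\dag Cv$. The form $H$ is nonnegative on a real hyperplane of $\C^N$, and every two-dimensional complex subspace meets that hyperplane in at least a complex line. Hence $C$ has at most one negative eigenvalue.

If $y=0$, each negative eigenvalue of $C$ gives two of $H$. Then $C\geq0$, and so $B\geq0$. Assume from now on that $y\neq0$.

We claim that $CDp\neq0$ for every nonzero $p=s\one+tx$. From $Bx=0$ we get $Cx=-D^\dag y$, so $(CDp)_i=(t-s\bar x_i)y_i$. Suppose this vanishes for all $i$. Then $s\neq0$, and on the support of $y$ the vector $p$ takes the constant value $\kappa=(|s|^2+|t|^2)/\bar s\neq0$. Also $Bp=0$ gives $Cp=-D^\dag CDp=0$. Hence
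\[
\bar\kappa\sum_iy_i=p^\dag y=(Cp)^\dag Dx=0 .
\]
So $H$ vanishes on the real plane $\C p$. The bilinear form of $H$ pairs $\xi p$ with $v$ to give $-\mathrm{Re}\,(\bar\xi\bar\kappa\sum_i y_i\bar v_i)$, which is nonzero for some $v$ whenever $\xi\neq0$. By the fact above, $H$ has at least two negative eigenvalues. This contradiction proves the claim.

Now consider the form $C\oplus C$ on $\C^N\oplus\C^N$, which has at most two negative eigenvalues. It pairs $(v,Dv)$ with $(w,Dw)$ to give $v^\dag Bw$. So it vanishes on the two-dimensional space
\[
\mathcal{I}=\{(p,Dp):\ p\in\mathrm{span}\{\one,x\}\},
\]
and every $(v,Dv)$ lies in $\mathcal{I}^\perp$. By the claim, $\mathcal{I}$ meets the kernel of $C\oplus C$ only in zero. The form is therefore nonnegative on $\mathcal{I}^\perp$, and $v^\dag Bv\geq0$ for all $v$.
\done

\proofof{Proof of Theorem~\ref{main}}
It remains to disentangle any $N=n+2$ states when $d>2n$. We use the step behind the earlier bound~\cite{lovitz,cai}, which removes one state's component outside the span of the others. Since (\ref{gram}) survives limits, we may assume $G_{12}\neq0$. Let $E_{11}$ be the matrix unit, and choose $\tau\geq0$ so that $G'=G-\tau E_{11}$ is positive semidefinite and singular. The diagonal of $G'$ is positive.

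By Theorem~\ref{qubit}, $G'=A\circ B$ with positive semidefinite factors of ranks at most $2$ and $n$. Hence
\[
G=\Big(A+\frac{\tau}{B_{11}}E_{11}\Big)\circ B
 =\Big(\one\one^\dag+\frac{\tau}{G'_{11}}E_{11}\Big)\circ A\circ B .
\]
The ranks are at most $(3,n)$ in the first expression and at most $(2,2,n)$ in the second. Since $d>2n$, besides a subsystem of dimension $n$ there is either one of dimension at least three or two further subsystems. Assigning $\one\one^\dag$ to any unused subsystem, we obtain (\ref{gram}).
\done

\section{Beyond Pure States}

From here on the TPS is bipartite, with dimensions $2\leq m\leq n$ and $d=mn$. Let $L$ be the group of local unitaries, of dimension $m^2+n^2-1$. Dimensions of sets are real dimensions in the sense of semialgebraic geometry~\cite{bcr}.

Cai et al.~\cite{cai} asked whether their lower bound $n+2$ remains valid for mixed states, and the question is repeated in~\cite{patra}. It does not.

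\begin{theorem}\label{mixed}
There is an absolutely entangled set of $K$ full-rank mixed states whenever
\[
K>\frac{(m+1)(n+1)}{(m-1)(n-1)+1}.
\]
In particular, five states always suffice. If $(m-3)(n-3)>6$, then two suffice, which is the least possible number.
\end{theorem}

\proofof{Proof}
Consider complete flags $V_1\subset\cdots\subset V_d=\C^d$ with $\dim_\C V_j=j$. Let $\mathcal{P}$ be the closure of the set of flags of the form $V_j=\mathrm{span}\{\pi_1,\ldots,\pi_j\}$, where the $\pi_j$ are product vectors. Given $V_{j-1}$, a general $V_j$ has $d-j$ complex parameters, while one obtained by adding a product vector has at most $m+n-2$. With $c=(m-1)(n-1)$, the codimension of $\mathcal{P}$ is therefore at least
\[
2\sum_{j\geq1}\max\{d-j-(m+n-2),\,0\}=c(c+1).
\]
The set $\mathcal{P}$ is invariant under $L$, and $\dim U(d)-\dim L=c(m+1)(n+1)$. So the $K$-tuples of flags that some unitary moves into $\mathcal{P}^K$ have codimension at least $Kc(c+1)-c(m+1)(n+1)>0$.

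Choose a $K$-tuple outside this set. Represent its flags by unitary matrices $\Phi_k$, whose first $j$ columns span $V_j$. Put
\[
\rho_k\propto\Phi_k\Lambda^2\Phi_k^\dag,\qquad\Lambda=\mathrm{diag}(\epsilon,\epsilon^2,\ldots,\epsilon^d).
\]
We claim that these states are absolutely entangled for all small $\epsilon>0$. Otherwise there are $\epsilon\to0$ and unitaries $U_\epsilon\to U$ such that every $U_\epsilon\rho_kU_\epsilon^\dag$ is separable.

Fix $k$. By Carath\'eodory's theorem, there is a $d\times d^2$ matrix $\Pi_\epsilon$, with columns that are product vectors or zero, such that
\[
\Pi_\epsilon=U_\epsilon\Phi_k\Lambda W_\epsilon,\qquad W_\epsilon W_\epsilon^\dag=\mathbb{I}.
\]
Along a subsequence, $W_\epsilon$ converges to a matrix $W$ of rank $d$. Choose $d$ columns of $W$, one at a time, so that the resulting square matrix has nonzero leading principal minors. For small $\epsilon$, the same columns of $W_\epsilon$ factor as $T_\epsilon R_\epsilon$. Here $R_\epsilon$ is invertible and upper triangular, and $T_\epsilon$ is bounded and lower triangular with unit diagonal.

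The chosen columns of $\Pi_\epsilon$ then generate the same flag as $U_\epsilon\Phi_k\Lambda T_\epsilon\Lambda^{-1}$. Since $\Lambda T_\epsilon\Lambda^{-1}\to\mathbb{I}$, the flag of $U\Phi_k$ lies in $\mathcal{P}$. This holds for every $k$, contrary to our choice.

Finally, the fraction in the theorem never exceeds $9/2$, and it is less than two exactly when $(m-3)(n-3)>6$.
\done

The theorem gives fewer than $n+2$ states in every dimension except $2\times2$ and $2\times3$. It does not decide those two cases.

\section{Typical States and the Two-Body System}

The set (\ref{set}) is special, so we now ask what happens for typical states. By counting parameters in the unitary group, Yu et al.~\cite{yu} showed that more than $(m+1)(n+1)/2$ Haar-random states are almost surely absolutely entangled. Counting Gram matrices instead lowers this quadratic bound to a linear one.

\begin{theorem}\label{typical}
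Let $(m-1)(n-1)>2$. If $N>m+n-1+\sqrt{2(m-1)(n-1)}$, then $N$ Haar-random pure states are almost surely absolutely entangled.
\end{theorem}

\proofof{Proof}
It suffices to treat the least such $N$, which is at most $d$. The Gram matrix of $N$ independent Gaussian vectors then has a density on the $N^2$-dimensional space of Hermitian matrices, and almost surely has no zero entry.

In a factorization $G=A\circ B$, we can rescale so that the first row and column of $A$ consist of ones. Then $A-\one\one^\dag$ is a Hermitian matrix of size $N-1$ and rank at most $m-1$, bordered by zeros. So $A$ has at most $(N-1)^2-(N-m)^2$ parameters, and $B$ has at most $N^2-(N-n)^2$. The hypothesis on $N$ makes the sum less than $N^2$.
\done

Thus, when a large collection of states can be disentangled, that is a real property of the collection. The last theorem says when the disentangling observables are unique. Call a unitary \emph{trivial} if it is local or, when $m=n$, a local unitary times the swap. The trivial unitaries are the ones that preserve the pair of subalgebras.

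\begin{theorem}[Selection of Observables]\label{select}
Let $N\geq\max\{mn,\,2m+2n-2\}$. For almost every list of $N$ product states, every unitary that maps them all to product states is trivial. No list of fewer than $mn$ product states has this property. The threshold is therefore exactly $mn$ when $(m-2)(n-2)\geq2$.
\end{theorem}

\proofof{Proof}
A local unitary that fixes a hyperplane pointwise is the identity. Indeed, its eigenvalues are products $u_\mu v_\nu$, and if all but one of them equal $1$, so does the last. Given fewer than $d$ states, take a unit vector $\eta$ orthogonal to them. The unitary $\mathbb{I}+(i-1)\eta\eta^\dag$ fixes the states. Its square is not local, so it is not trivial. This proves the second statement.

For the first, let $M=N-1$ and let $\Sigma$ be the manifold of nonzero product vectors. Let $\Gamma$ send a list in $\Sigma^M$ to its Gram matrix, and put
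\[
r_0=\dim\Sigma^M-\dim L=2M(m+n-1)-(m^2+n^2-1).
\]

\emph{Step 1: the differential of $\Gamma$ has rank at least $r_0$ almost everywhere.}
Replace the conjugated variables by independent covectors $\alpha_i,\beta_i$. This gives the complex polynomial map $G_{ij}=\alpha_i(a_j)\beta_i(b_j)$, which has the same generic rank. The kernel of its differential always contains the following variations:
\begin{itemize}
\item $\dot\alpha_i=\alpha_iP$, $\dot a_j=-Pa_j$, $\dot\beta_i=\beta_iQ$, $\dot b_j=-Qb_j$, for matrices $P$ and $Q$;
\item opposite rescalings of $\alpha_i$ and $\beta_i$, or of $a_j$ and $b_j$.
\end{itemize}
The choice $P=\mathbb{I}$, $Q=-\mathbb{I}$ is itself a rescaling, so these span at most $m^2+n^2+2M-1$ complex dimensions. It suffices to find one point where they span the whole kernel.

Let $\mathcal{E}$ be the set of pairs $(\mu,\nu)$ with $1\leq\mu\leq m$, $1\leq\nu\leq n$ and $\min\{\mu,\nu\}\leq2$. It has $2m+2n-4<M$ elements. For each of them, let one pair $(\alpha_i,\beta_i)$ be the coordinate functionals $a\mapsto a_\mu$ and $b\mapsto b_\nu$, and label that pair by $\mu\nu$. Take the remaining covectors nonzero and the $(a_j,b_j)$ generic. A variation in the kernel then satisfies
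\begin{equation}\label{var}
f_{\mu\nu}(a_j,b_j)+\frac{\dot a_{j\mu}}{a_{j\mu}}+\frac{\dot b_{j\nu}}{b_{j\nu}}=0,\qquad
f_{\mu\nu}(a,b)=\frac{\dot\alpha_{\mu\nu}(a)}{a_\mu}+\frac{\dot\beta_{\mu\nu}(b)}{b_\nu}.
\end{equation}

For each rectangle $\{\mu,\mu'\}\times\{\nu,\nu'\}\subset\mathcal{E}$, the function $f_{\mu\nu}-f_{\mu\nu'}-f_{\mu'\nu}+f_{\mu'\nu'}$ vanishes at the $M$ generic points. It lies in the span of the monomials $a_\kappa/a_\mu$, $a_\kappa/a_{\mu'}$, $b_\kappa/b_\nu$ and $b_\kappa/b_{\nu'}$. This span has dimension $2m+2n-3\leq M$, so the function vanishes identically.

Any two elements of $\mathcal{E}$ in a common row or column lie in such a rectangle. Comparing monomials, the nonconstant part of $\dot\alpha_{\mu\nu}(a)/a_\mu$ is independent of $\nu$, and that of $\dot\beta_{\mu\nu}(b)/b_\nu$ is independent of $\mu$. The constant terms of the $f_{\mu\nu}$ obey $c_{\mu\nu}=c_{\mu1}+c_{1\nu}-c_{11}$. Hence $f_{\mu\nu}=(Pa)_\mu/a_\mu+(Qb)_\nu/b_\nu$ for some $P$ and $Q$.

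Subtract the corresponding variation, so that all $f_{\mu\nu}$ vanish. By (\ref{var}), each $(\dot a_j,\dot b_j)$ is now an opposite rescaling, which we also subtract. For every $i$, the function $\dot\alpha_i(a)\beta_i(b)+\alpha_i(a)\dot\beta_i(b)$ then vanishes at the $M$ generic points. Such functions form a space of dimension $m+n-1\leq M$, so it vanishes identically. Thus $(\dot\alpha_i,\dot\beta_i)$ is an opposite rescaling too.

\emph{Step 2: almost every fiber of $\Gamma$ is a finite union of $L$-orbits.}
Let $\mathcal{O}\subset\Sigma^M$ consist of the lists that span at least $d-1$ dimensions. It is open, has full measure because $M\geq d-1$, and is a union of fibers. By the first paragraph of the proof, $L$ acts freely on $\mathcal{O}$, so the rank of $\mathrm{d}\Gamma$ is at most $r_0$ there.

By the semialgebraic Sard theorem, the points of $\mathcal{O}$ where the rank is smaller have an image of dimension less than $r_0$. By Step 1 and the constant rank theorem, the preimage of that image has measure zero. So for almost every list, the rank is $r_0$ on the whole fiber. The fiber is then a compact manifold of dimension $\dim L$, and hence a finite union of orbits.

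\emph{Step 3: the last state removes the remaining freedom.}
Fix such a list. A unitary is determined by its action on the list up to one phase, since the list spans at least $d-1$ dimensions. So, modulo $L$, the unitaries that keep these $M$ states product lie on finitely many circles.

A theorem of Marcus and Moyls~\cite{marcus} says that an invertible linear map preserving all product vectors is a tensor product of linear maps, possibly composed with the swap. For a nontrivial unitary $V$, the set $\{\psi\in\Sigma:V\psi\in\Sigma\}$ is therefore a proper complex subvariety of the irreducible variety $\Sigma$, and has real codimension at least two. The union of these sets over the nontrivial points of finitely many circles has codimension at least one. Almost every choice of the $N$th state avoids it.
\done

These results give a precise finite-dimensional form to the proposal of~\cite{harshman12}. Consider a two-body system truncated to $m$ center-of-mass levels and $n$ internal levels, with both numbers at least four, and choose observables by minimizing the total entanglement of a sample of pure states. With at most $\max\{m,n\}+2$ states, the minimum is zero whatever the sample. With $mn$ generic states prepared without internal-external entanglement, the center-of-mass and internal subalgebras are the unique minimizers, and no smaller sample singles them out. This complements the findings that the Hamiltonian alone does not determine a TPS~\cite{stoica}, and that most trajectories cannot be disentangled by a fixed TPS~\cite{soulas}.

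The truncation is essential, since any finite set of pure states fits inside a single infinite-dimensional factor. For the full two-body problem, a constraint such as Galilean covariance or bounded energy would have to take the place of the dimension. It would be interesting to know how many states are needed under such a constraint, and whether the selection remains stable when they are only approximately unentangled.

\bibliographystyle{aipproc}
\begin{thebibliography}{99}

\bibitem{harshman12} N.~L. Harshman, ``Observables and entanglement in the two-body system,'' arXiv:1210.1770 (2012).

\bibitem{ranade} N.~L. Harshman and K.~S. Ranade, ``Observables can be tailored to change the entanglement of any pure state,'' \emph{Phys. Rev. A} \textbf{84}, 012303 (2011).

\bibitem{zanardi} P.~Zanardi, D.~A. Lidar, and S.~Lloyd, \emph{Phys. Rev. Lett.} \textbf{92}, 060402 (2004).

\bibitem{cai} Y.~Cai, B.~Yu, P.~Jayachandran, N.~Brunner, V.~Scarani, and J.-D. Bancal, ``Entanglement for any definition of two subsystems,'' arXiv:2006.07165 (2020).

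\bibitem{thirring} W.~Thirring, R.~A. Bertlmann, P.~K\"ohler, and H.~Narnhofer, \emph{Eur. Phys. J. D} \textbf{64}, 181 (2011).

\bibitem{lovitz} B.~Lovitz, ``On decomposable correlation matrices,'' \emph{Linear Multilinear Algebra} \textbf{69} (2021).

\bibitem{yu} B.~Yu, P.~Jayachandran, A.~Burchardt, Y.~Cai, N.~Brunner, and V.~Scarani, ``Absolutely entangled sets of pure states for bipartitions and multipartitions,'' arXiv:2106.16216 (2021).

\bibitem{li} M.-S. Li and M.-H. Yung, ``Absolutely entangled set of pure states,'' arXiv:2011.04903 (2020).

\bibitem{patra} R.~K. Patra, A.~Taoutioui, and T.~V\'ertesi, ``Certification of absolutely entangled sets in the prepare-and-measure scenario,'' arXiv:2609.13075 (2026).

\bibitem{hrs} J.~Hauenstein, J.~Rodriguez, and B.~Sturmfels, ``Maximum likelihood for matrices with rank constraints,'' arXiv:1210.0198 (2012).

\bibitem{draisma} J.~Draisma and J.~Rodriguez, ``Maximum likelihood duality for determinantal varieties,'' arXiv:1211.3196 (2012).

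\bibitem{hofer} H.~Hofer, ``A note on the topological degree at a critical point of mountainpass-type,'' \emph{Proc. Amer. Math. Soc.} \textbf{90}, 309 (1984).

\bibitem{farber} M.~Farber, \emph{Topology of Closed One-Forms}, American Mathematical Society, 2004.

\bibitem{bcr} J.~Bochnak, M.~Coste, and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{marcus} M.~Marcus and B.~N. Moyls, ``Transformations on tensor product spaces,'' \emph{Pacific J. Math.} \textbf{9}, 1215 (1959).

\bibitem{stoica} O.~C. Stoica, ``Does the Hamiltonian determine the tensor product structure and the 3d space?,'' arXiv:2401.01793 (2024).

\bibitem{soulas} A.~Soulas, ``Disentangling tensor product structures,'' arXiv:2506.21173 (2025).

\end{thebibliography}

\end{document}
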